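\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm Tr}\,}
\newcommand{\bz}{{\bar z}}
\newcommand{\ket}[1]{|#1\rangle}

\title{{\bf Beyond the PP Wave Limit:\\ String Spectrum and Non-Integrability on Sasaki-Einstein Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pp wave limit of $AdS_5\times M^5$ is known to be the same for all
smooth Sasaki-Einstein manifolds $M^5$. We determine the first correction
to this limit for every such $M^5$ and all bosonic and fermionic string
oscillators, exactly in $\lambda/J^2$. It differs from the correction for
$S^5$ by a single two-body term, built from the Weyl tensor of $M^5$ and
the Casimir of $SU(2|1)$. This gives the complete tree-level world sheet
S-matrix and the light-cone Hamiltonian at order $1/J$, and shows how the
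enhanced supersymmetry of the limit is broken. For $T^{1,1}$ we obtain the
$1/J$ corrections to the dimensions of two-impurity operators. We then prove
that scattering factorizes only if $M^5$ is a quotient of the round sphere.
In all other cases there is particle production, and the only local
conserved charges of the classical string on ${\mathbb R}\times M^5$ that
are regular at the BPS geodesics are the energy, the world sheet momentum
and the Noether charges of isometries.
\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{adscft} relates type IIB strings on
$AdS_5\times M^5$, where $M^5$ is Sasaki-Einstein, to ${\cal N}=1$
superconformal gauge theories \cite{KW}. The massive string states become
tractable when their R-charge is large \cite{BMN}. Let $R$ be the radius of
curvature, let $\lambda=R^4/\alpha'^2$, and let $J$ be the momentum along
the Reeb vector of $M^5$, so that chiral primaries have
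$\Delta=J$.\footnote{Our $J$ is $3/2$ times the R-charge, which is the
quantity called $J$ in \cite{IKM}.} For $J\sim\sqrt\lambda\to\infty$ the
string sees only the Penrose limit along a Reeb orbit. Itzhaki, Klebanov and
Mukhi \cite{IKM} showed that for every smooth $M^5$ this limit is the
maximally supersymmetric pp wave \cite{BFHP},
\be
ds^2=-4dx^+dx^- -\vec x^{\,2}(dx^+)^2+d\vec x^{\,2}\ ,\qquad
\vec x\in{\mathbb R}^8\ .
\ee
The case of $T^{1,1}$ was also treated in \cite{GO}. The light-cone string
in this background is free \cite{Metsaev}. A state with oscillators of mode
numbers $n_r$ has
\be\label{free}
\Delta-J=\sum_r\varepsilon_r\ ,\qquad \varepsilon=\omega-\nu\ ,\qquad
\omega=\sqrt{1+p^2}\ ,\qquad p=\frac{\sqrt\lambda\,n}{J}\ .
\ee
Here $\nu=0,\pm1$ is the charge of the oscillator under the common phase
rotation of the two complex coordinates of $M^5$ transverse to the orbit.

Nothing in (\ref{free}) depends on $M^5$. It is natural to ask how the
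geometry first enters the string spectrum, and what becomes of the enhanced
supersymmetry and of the solvability when it does.

For $S^5$ the $1/J$ corrections were found in \cite{PR,Callan}, and the
tree-level world sheet S-matrix in \cite{KMRZ}. For other $M^5$ the results
known to us concern the bosonic string. Benvenuti and Kruczenski \cite{BK}
derived the Landau-Lifshitz action for fast strings on a general $M^5$,
which describes two of the sixteen polarizations at small $p$. Benvenuti and
Tonni \cite{BT} found that the near-flat space limit, in which $p$ is large,
is the same for $T^{1,1}$, $Y^{p,q}$ and $L^{a,b,c}$ as for $S^5$. Asano,
Kawai, Kyono and Yoshida \cite{AKKY} derived the bosonic quartic Hamiltonian
for $T^{1,1}$ and found chaos in it numerically. Non-integrability has been
shown for $T^{1,1}$ and $Y^{p,q}$ \cite{BPZ} and for $L^{a,b,c}$
\cite{Rigatos} by reducing the string to a mechanical system. That method
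needs an explicit metric and isometries around which to wind the string. A
general Sasaki-Einstein manifold provides neither.

In this paper we treat all $M^5$ at once, whether regular or not, and
include the fermions. Write the two-body world sheet S-matrix as
$S=1+iT/g+\dots$, with $g=\sqrt\lambda/2\pi$. In sections 2 and 3 we show that
\be\label{main}
T=T_{S^5}+2\,\frac{p_1p_2-C_{12}}{\omega_2p_1-\omega_1p_2}\,W_{12}\ .
\ee
The matrix $W_{12}$ is the Weyl tensor of $M^5$ on the orbit, normalized as
in (\ref{K}). The matrix $C_{12}$, given in (\ref{C}), is the two-body
Casimir of an $SU(2|1)$ subgroup of the superconformal group. Thus the five
components of one tensor contain all the dependence on $M^5$ at this order.

In section 4 we turn (\ref{main}) into the $1/J$ correction to the
light-cone Hamiltonian for any number of oscillators. When $W\neq0$, exactly
four of the sixteen dynamical supercharges of the pp wave commute with the
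new term. This makes quantitative the expectation of \cite{IKM} that the
enhancement is a property of the strict limit. For $T^{1,1}$ our formula
agrees with the Kaluza-Klein spectrum and predicts the dimensions of
operators dual to massive strings.

In section 5 we prove that the string fails to be integrable, in a sense
stated there, on every compact Sasaki-Einstein 5-manifold other than
$S^5/\Gamma$. Factorized scattering was used as a test of other AdS
backgrounds by Wulff \cite{Wtest}. Our passage from amplitudes to conserved
charges adapts the method of Zakharov and Schulman \cite{ZS}. The string
coupling is zero throughout.

\section{From the pp wave to the Weyl tensor}

We begin by showing that the Weyl tensor is the only non-universal
ingredient in the first correction to the Penrose limit. We then compute the
scattering of the four bosons of $M^5$.

In units of $R$, a Sasaki-Einstein metric has the local form
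\be\label{metric}
ds^2=\eta^2+K_{,i\bar j}\,dz^id\bz^j\ ,\qquad \eta=d\beta+A\ ,\qquad
A={\rm Im}\,(K_{,i}\,dz^i)\ ,
\ee
where $\partial_\beta$ is the Reeb vector and $K(z,\bz)$ is a
K\"ahler-Einstein potential. Choose any orbit and place it at $z=0$. Since
$K$ is real analytic, a holomorphic change of coordinates and a shift of
$\beta$ bring it to Bochner's normal form \cite{Bochner}. In this form every
term of $K-|z|^2$ is at least quadratic both in $z$ and in $\bz$. The round
sphere has $K=\ln(1+|z|^2)$, so in general we may write
\be\label{K}
K=\ln(1+|z|^2)-\tfrac12W_{ij\bar k\bar l}\,z^iz^j\bz^k\bz^l+O(|z|^5)\ ,
\ee
with $W$ symmetric in $ij$ and in $\bar k\bar l$. The remaining freedom is a
$U(2)$ rotation of the $z^i$.

The Einstein equation says that $\ln\det K_{,i\bar j}+3K$ is pluriharmonic.
This function has no purely holomorphic terms, and therefore
\be\label{MA}
\det K_{,i\bar j}=e^{-3K}\ .
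\ee
At order $z\bz$, equation (\ref{MA}) says that $W$ is traceless. Hence $W$
has spin 2 under $SU(2)\subset U(2)$ and is neutral under the $U(1)$ whose
charge is $\nu$. We regard it as a hermitian operator on
${\mathbb C}^2\otimes{\mathbb C}^2$. It has vanishing partial traces,
commutes with the permutation $P$ and annihilates the singlet. After an
$SU(2)$ rotation it therefore takes the form
\be\label{w}
W=\sum_{A=1}^3w_A\,\sigma^A\otimes\sigma^A\ ,\qquad w_1+w_2+w_3=0\ .
\ee

In a frame adapted to (\ref{metric}), the Riemann tensor of $M^5$ is that of
the K\"ahler metric plus terms which are the same for all $M^5$. Its
difference from the Riemann tensor of $S^5$ is thus a fixed nonzero multiple
of $W$. The two Ricci tensors agree, so this difference is the Weyl tensor.
In particular, a compact $M^5$ has $W=0$ on every orbit if and only if it is
$S^5/\Gamma$.

For $T^{1,1}$ one has $K=\frac23\sum_i\ln(1+\frac32|z^i|^2)$ \cite{IKM},
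whose quartic term is $-\frac34\sum_i|z^i|^4$. This gives
\be\label{wT}
(w_1,w_2,w_3)=(-\tfrac14,-\tfrac14,\tfrac12)\ .
\ee
So $W=\frac12$ on two equal indices, and $W=-1$ on the symmetric combination
of two different ones.

Now consider a string on ${\mathbb R}\times M^5$. We use the uniform gauge
\cite{gauge} in which $t=\tau$ and the momentum density conjugate to $\beta$
is 1, in units of the tension $g$. The string then has length $J/g$. Let
$x^m$ be real coordinates for the K\"ahler metric $h_{mn}$, let $\Pi_m$ be
their momenta, and put $\pi_m=\Pi_m-A_m$. One Virasoro constraint gives
$\beta'+A_mx'^m=-\pi\cdot x'$. The other gives
\be\label{H}
H=\Delta-J=g\int d\sigma\left(\sqrt{1+|\pi|^2+|x'|^2+(\pi\cdot x')^2}-1\right).
\ee
This is the Hamiltonian of a static gauge Nambu-Goto string in a magnetic
field,
\be\label{L}
{\cal L}/g=1-\sqrt{-\det(\eta_{ab}+h_{mn}\partial_ax^m\partial_bx^n)}
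+A_m\dot x^m\ .
\ee
Both expressions are exact. By (\ref{K}) they contain no cubic terms.

The quadratic part of (\ref{L}) is
$\frac12(|\dot z|^2-|z'|^2)+{\rm Im}(\bz\dot z)$. A wave
$z\propto e^{-i(k^0\tau-k^1\sigma)}$ solves its equation of motion if
\be\label{shell}
k\cdot k\equiv(k^0)^2-(k^1)^2=2k^0\ .
\ee
The two branches are $k=-(\omega-1,p)$ and $k=(\omega+1,p)$, and the mode
expansion is
\be\label{modes}
z^i=\int\frac{dp}{2\pi\sqrt{g\,\omega}}\left(
a_i^\dagger\,e^{i(\omega-1)\tau-ip\sigma}
+\epsilon_{ij}b_j\,e^{-i(\omega+1)\tau+ip\sigma}\right).
\ee
The $a$ quanta have $\nu=1$ and the $b$ quanta have $\nu=-1$. The
$\epsilon_{ij}$ makes them transform as the same $SU(2)$ doublet.

Let $k_1,k_2$ be the wave vectors of the two $z$'s in a quartic vertex, and
let the two $\bz$'s be the conjugates of waves $k_3,k_4$. Then
$k_1+k_2=k_3+k_4$, and (\ref{shell}) implies $k_1\cdot k_2=k_3\cdot k_4$.
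There are two contributions. The flat Nambu-Goto term multiplies
$z^i_1z^j_2\bz^i_3\bz^j_4$ by
\be
\tfrac18\left[(k_1\cdot k_2)(k_3\cdot k_4)+(k_1\cdot k_4)(k_2\cdot k_3)
-(k_1\cdot k_3)(k_2\cdot k_4)\right].
\ee
The quartic part $\kappa$ of $K$ contributes
$\frac12\kappa_{,i\bar j}(\dot z^i\dot{\bz}^j-z'^i\bz'^j)
+{\rm Im}(\kappa_{,i}\dot z^i)$. This multiplies each monomial of $\kappa$ by
\be
\tfrac12(k_1+k_2)\cdot(k_1+k_2)-k_1^0-k_2^0=k_1\cdot k_2\ .
\ee
The coefficient matrix of $\kappa$ is $-\frac14(1+P)-\frac12W$. We sum over
the four assignments of legs and pass to the canonical field
$\sqrt{g/2}\,z$. The invariant amplitude ${\cal M}$ is then
\be\label{M}
g{\cal M}=(k_1\cdot k_2)(k_1\cdot k_2-4)(1+P)
+(k_1\wedge k_2)(k_3\wedge k_4)(1-P)-8(k_1\cdot k_2)W\ ,
\ee
where $k\wedge l=k^0l^1-k^1l^0$.

The quartic vertices conserve $\nu$, so on shell they conserve $\sum\omega$.
The only four-point processes are therefore $2\to2$, with unchanged momenta
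$p_1>p_2$, and $T=g{\cal M}/4(\omega_2p_1-\omega_1p_2)$. For $aa\to aa$ we
set $k_{1,2}=k_{3,4}=-(\varepsilon_{1,2},p_{1,2})$. Using
$(k_1\cdot k_2)^2-(k_1\wedge k_2)^2=4\varepsilon_1\varepsilon_2$, we find
\be\label{Taa}
T_{aa}=\frac{\frac12(\varepsilon_2p_1-\varepsilon_1p_2)^2+p_1p_2(1+P)
+2(p_1p_2-\varepsilon_1\varepsilon_2)W}{\omega_2p_1-\omega_1p_2}\ .
\ee
At $W=0$ this is the amplitude of \cite{KMRZ}, in their gauge $a=0$, plus the
diagonal term $\nu_1p_2-\nu_2p_1$. Such a term is the known effect of using a
different charge to fix the gauge \cite{BDHRS}. By $T_{S^5}$ we always mean
the $AdS_5\times S^5$ amplitude in our gauge.

Replacing an $a$ particle by a $b$ particle changes its wave vector from
$-(\varepsilon,p)$ to $(\varepsilon,p)$. It also replaces $\sigma^A$ in
(\ref{w}) by $\epsilon^T(\sigma^A)^T\epsilon=-\sigma^A$. The two signs
cancel. So in each of the four processes in which both particles keep their
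type, the term linear in $W$ is
\be\label{bos}
\delta T=2\,\frac{p_1p_2-\varepsilon_1\varepsilon_2}
{\omega_2p_1-\omega_1p_2}\,W\ .
\ee
Finally, consider the reflection $a(p_1)b(p_2)\to b(p_1)a(p_2)$. Here
$k_1=-(\omega_2-1,p_2)$ and $k_2=(\omega_2+1,p_2)$, so that $k_1\cdot k_2=0$
and $k_1\wedge k_2=2p_2$. Only the middle term of (\ref{M}) remains. Since
$1-P=\epsilon_{ij}\epsilon_{kl}$, it gives, up to a sign convention,
\be\label{refl}
T_{\rm refl}=\frac{p_1p_2}{\omega_2p_1-\omega_1p_2}\;1\otimes1\ ,
\ee
which does not depend on $W$.

\section{Supersymmetric completion of the S-matrix}

We now show that ${\cal N}=1$ supersymmetry extends (\ref{bos}) uniquely to
all $16\times16$ pairs of oscillators, with the result (\ref{main}). Fixing
the matrix structure by the supersymmetry of the vacuum is an idea due to
Beisert \cite{Beisert}. Here only a quarter of his supercharges are
available.

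First we check that $W$ is still the only new parameter when fermions are
included. We need one property of the Green-Schwarz action
\cite{Wulff}. In a background with only a metric and a covariantly constant
5-form, the action through order $\theta^4$ is built from the vielbein, the
frame components of $F_5$, the spin connection and the Riemann tensor. The
spin connection always comes with at least two $\theta$'s, and the Riemann
tensor with four.

On $M^5$ we use the frame $(\eta,e^i)$, where the $e^i$ are obtained from the
$dz^i$ with the hermitian square root of $K_{,i\bar j}$. This frame is
independent of $\beta$ and covariant under $U(2)$, and the components of
$F_5$ in it are the same as for $S^5$. Give weight 1 to $\theta$ and to the
eight transverse coordinates. By (\ref{K}), the differences from $S^5$ begin
at weight 3 in $e^i$, weight 4 in $\eta$, weight 2 in the spin connection and
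weight 0 in the Riemann tensor. Each leading difference is linear in $W$.
In the action $e^i$ multiplies at least one more transverse field. The two
actions therefore agree below weight 4.

We fix the gauge of section 2, together with $\Gamma^+\theta=0$. The
quadratic Hamiltonian $H_2$ is then that of $AdS_5\times S^5$, and there is
no cubic term. The quartic Hamiltonians differ by a local term $\delta H_4$,
which is linear in $W$ and covariant under $U(2)\times SO(4)$.

The sixteen oscillators of momentum $p$ form the product of a
four-dimensional space $V_p$, with basis $\ket{+},\ket{\alpha},\ket{-}$, and
a second four-dimensional space with basis $\ket{i},\ket{\dot\alpha}$
\cite{KMRZ}. Here $\alpha$ and $\dot\alpha$ are the spinor indices of
$SO(4)$, and $i$ is the $SU(2)$ index of section 2. Table 1 lists them,
together with the insertions into $\tr(A_2B_2)^r$ which represent their zero
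modes in the conifold theory \cite{IKM}.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l|l}
$V_p$ & $\varepsilon$ & with index $i$ & with index $\dot\alpha$\\ \hline
$\ket{+}$ & $\omega-1$ & bosons $a$: $A_1B_2,\ A_2B_1$
 & fermions: gaugino\\ \hline
$\ket{\alpha}$ & $\omega$
 & fermions: $\overline\chi_{A_1}A_2,\ \overline\chi_{B_1}B_2$
 & bosons: $\partial_k$\\ \hline
$\ket{-}$ & $\omega+1$ & bosons $b$: $A_2\overline A_1,\ B_2\overline B_1$
 & fermions: $\chi_{A_2}B_2+A_2\chi_{B_2}$
\end{tabular}
\caption{The oscillators, and the corresponding insertions for $T^{1,1}$.}
\end{center}
\end{table}

Each oscillator has $SU(2)$ spin 0 or $\frac12$, while $W$ has spin 2. So
$W$ can couple to four oscillators only if all of them carry an index $i$,
and then the coupling of these indices is unique. It follows that
\be\label{F}
\delta T=F\otimes W\ ,
\ee
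where $F$ acts on $V_{p_1}\otimes V_{p_2}$ and is independent of $M^5$. We
define $W$ to be zero if either particle carries $\dot\alpha$.

The superconformal algebra has four supercharges $Q^\alpha,Q^{\alpha\dagger}$
that annihilate all chiral primaries and close on $H=\Delta-J$ and one
$SU(2)\subset SO(4)$. They generate $SU(2|1)$, and
$[H,Q^\alpha]=-Q^\alpha$. By (\ref{MA}), the form
$\Omega=e^{3i\beta}e^1\wedge e^2=e^{3i\beta-3K/2}dz^1\wedge dz^2$ obeys
$d\Omega=3i\eta\wedge\Omega$. Hence the Sasaki-Einstein structure, and with
it the Killing spinor, has the same frame components as on $S^5$.

The counting of weights therefore applies to these Noether charges as well.
They are $SU(2)$ singlets, so $W$ cannot occur in them with fewer than four
fields. Their quadratic part $Q_2$ is that of $S^5$, and their quartic part
differs by a term $\delta Q_4$ linear in $W$. The charges also contain
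exponentials of $\beta$, which is non-local in the transverse fields
\cite{KMRZ}. At quartic order this non-locality involves only $Q_2$ and the
quadratic part of $\beta$, so it is the same as for $S^5$. Thus $\delta Q_4$
is local. Subtracting the equations $[H,Q]=-Q$ for the two backgrounds gives
\be
[\delta H_4,Q_2]+[H_2,\delta Q_4]+\delta Q_4=0\ .
\ee
The last two terms cancel in matrix elements that lower the free energy by
one unit. So the on-shell part of $\delta H_4$, and hence $F$, commutes with
the free supercharges.

Put $p=\sinh\vartheta$, $c=\cosh\frac\vartheta2$ and $s=\sinh\frac\vartheta2$.
With a choice of phases, the free supercharges act on $V_p$ as
\cite{Beisert,KMRZ}
\be
Q^\alpha\ket{-}=c\ket{\alpha}\ ,\qquad
Q^\alpha\ket{\beta}=s\,\epsilon^{\alpha\beta}\ket{+}\ ,\qquad
Q^\alpha\ket{+}=0\ .
\ee
Let $\vec\Sigma$ be the Pauli matrices on $\ket{\alpha}$, extended by zero on
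$\ket{\pm}$, and let $\Sigma^+=\frac12(\Sigma^1+i\Sigma^2)$. Then
$\{Q^1,Q^{1\dagger}\}=\frac12(\varepsilon+\Sigma^3)$ and
$\{Q^1,Q^{2\dagger}\}=\Sigma^+$. From now on a subscript on these operators
labels the particle. On two particles the supercharge is the graded sum
$Q_1+Q_2$, and we define
\be\label{C}
C_{12}=\varepsilon_1\varepsilon_2-\vec\Sigma_1\cdot\vec\Sigma_2
+2\sum_\alpha\left(Q_1^\alpha Q_2^{\alpha\dagger}
+Q_2^\alpha Q_1^{\alpha\dagger}\right).
\ee
This operator is $SU(2|1)$ invariant. Indeed, the commutator of $Q_1^1$ with
the first two terms is $Q_1^1(\varepsilon_2+\Sigma^3_2)+2Q_1^2\Sigma_2^+$,
and this cancels $[Q_2^1,2\sum_\alpha Q_1^\alpha Q_2^{\alpha\dagger}]$. The
other terms follow by exchanging the particles, by rotation and by
conjugation.

For generic momenta $V_{p_1}\otimes V_{p_2}$ is the sum of three
inequivalent multiplets. Two of them have dimension 4 and are generated by
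$\ket{++}$ and by $\ket{--}$. The third has dimension 8. It is generated by
the doublet $v^\alpha=c_2\ket{\alpha-}-c_1\ket{-\alpha}$, which the
$Q^\dagger$'s annihilate. Its other states are obtained by rotations from
\begin{align}
Q^1v^2&=s_1c_2\ket{+-}-c_1s_2\ket{-+}-c_1^2\ket{12}-c_2^2\ket{21}\ ,
\label{desc}\\
Q^1Q^2v^1&=(c_1^2+c_2^2)\left(s_2\ket{1+}-s_1\ket{+1}\right).\nonumber
\end{align}
Evaluating (\ref{C}) on $\ket{++}$, $v^\alpha$ and $\ket{--}$ gives,
respectively,
\be\label{Ceig}
C_{12}=(\omega_1-1)(\omega_2-1)\ ,\qquad \omega_1\omega_2-1\ ,\qquad
(\omega_1+1)(\omega_2+1)\ .
\ee

Now let $X=F-2(p_1p_2-C_{12})/(\omega_2p_1-\omega_1p_2)$. By Schur's lemma
$X$ is a constant on each multiplet. Between the states $\ket{\pm\pm}$ and
$\ket{\pm\mp}$ only the first term of (\ref{C}) contributes. So (\ref{bos})
says that the expectation value of $X$ vanishes in $\ket{++}$, $\ket{--}$ and
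$\ket{+-}$. The first two conditions make $X$ vanish on the two multiplets of
dimension 4. By (\ref{desc}), $\ket{+-}$ has a nonzero component in the third
multiplet, so $X$ vanishes there too. This establishes (\ref{main}).

Two results of section 2 were not needed in this argument: the amplitude for
$\ket{-+}$, and the absence of $W$ from the reflection (\ref{refl}). Both
agree with (\ref{main}), which checks the supersymmetry argument. Note also
that for large positive momenta of order $p$ the new term grows as $p$,
whereas $T_{S^5}$ grows as $p^2$. It therefore drops out of the near-flat
space limit, $p\sim\lambda^{1/4}$. For the tree-level two-body amplitudes
this extends the universality found in \cite{BT} to all $M^5$ and to the
fermions.

\section{Operator dimensions at order $1/J$}

We next translate (\ref{main}) into energies, and apply the result to the
conifold gauge theory.

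At fixed $\lambda/J^2$, the $1/J$ correction is obtained by diagonalizing the
part of the quartic Hamiltonian that conserves the free energy. The operator
$\delta H_4$ has no ordering ambiguity, because contracting two of its fields
produces a trace of $W$. In the Born approximation an amplitude $T$
corresponds to the interaction
\be\label{Born}
V_{12}=-(v_1-v_2)\,T_{12}/g\ ,\qquad v=p/\omega\ .
\ee
Dividing by the length $J/g$, we find that the perturbation matrix is that of
$AdS_5\times S^5$, at the same $J$ and $\lambda$, plus
\be\label{shift}
\delta\Delta=\frac2J\sum_{r<s}\frac1{1+\delta_{n_rn_s}}\,
\frac{C_{rs}-p_rp_s}{\omega_r\omega_s}\,W_{rs}\ .
\ee
The sum runs over pairs of oscillators in the state. The case $n_r=n_s$
follows by continuity of the vertex. The factor $\frac12$ arises because the
direct and exchange terms, both contained in $T$, are then the same term of
the Hamiltonian.

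The zero modes of $a$ drop out of (\ref{shift}), since $\varepsilon$, $p$,
$Q$, $Q^\dagger$ and $\vec\Sigma$ all vanish on them. This is as it should
be, for they only move the string to a neighboring orbit. If $W$ varies from
orbit to orbit, (\ref{shift}) is the effective Hamiltonian for a string
within a distance of order $J^{-1/2}$ of the chosen one. The variation enters
through the quintic vertices, which are of order $J^{-3/2}$.

The zero modes of $b$ provide an independent test. For them $C=4$, and the
$S^5$ correction vanishes \cite{Callan}. On $T^{1,1}$, take $m_1$ and $m_2$
quanta of the two kinds. Equations (\ref{wT}) and (\ref{shift}) give
\be\label{KK}
\Delta-J=2(m_1+m_2)+\frac{m_1(m_1-1)+m_2(m_2-1)-4m_1m_2}{J}\ .
\ee
The corresponding supergravity mode has R-charge $r=2J/3$ and
$SU(2)\times SU(2)$ spins $j_{1,2}=r/2+m_{1,2}$. Its dimension is
\cite{KKspec,IKM}
\be
\Delta=-2+\sqrt{4+6\left[j_1(j_1+1)+j_2(j_2+1)-r^2/8\right]}\ .
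\ee
With $m=m_1+m_2$, the argument of the root is
$(J+2m+2)^2+6(m_1^2+m_2^2)-4m^2-2m$. Expanding at large $J$ reproduces
(\ref{KK}). This confirms the sign and the normalization of the new term.

Consider now the 256 states with two oscillators of mode numbers $n$ and
$-n$, $n\neq0$. Only the 48 states that are $SU(2)$ triplets are affected.
Let $\hat w$ be an eigenvalue of $W$ on the triplet. By (\ref{Ceig}), the
multiplets of $\ket{++}$, $v^\alpha$ and $\ket{--}$ are displaced from their
$S^5$ energies by\footnote{The $S^5$ matrix can be diagonalized together with
$\delta\Delta$. The supercharge $Q$ raises $\nu$ by 1 and $J$ by $3/2$, and
the change in $J$ shifts $2\omega$ by the same amount for all 256 states. So
the $S^5$ matrix commutes with the free supercharges after a multiple of
$\nu$ is subtracted, and it preserves each of the three multiplets.}
\be\label{two}
\frac{4\hat w}{J}\left(1-\frac1\omega\right),\qquad
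\frac{4\hat w}{J}\left(1-\frac1{\omega^2}\right),\qquad
\frac{4\hat w}{J}\left(1+\frac1\omega\right).
\ee
For two $a$ quanta in the triplet, the full answer follows from (\ref{Taa}):
\be\label{aa}
\Delta-J=2(\omega-1)+\frac{2}{J\omega}
\left[p^2(2-\omega)+2\hat w(\omega-1)\right].
\ee
In the dictionary of \cite{IKM}, these states correspond for $T^{1,1}$ to
operators of the form
\be
\sum_l e^{2\pi inl/r}\,\tr\left[{\cal O}_1(A_2B_2)^l\,
{\cal O}_2(A_2B_2)^{r-2-l}\right].
\ee
For ${\cal O}_1={\cal O}_2=A_1B_2$ we have $\hat w=\frac12$. For
${\cal O}_1=A_1B_2$ and ${\cal O}_2=A_2B_1$, symmetrized, we have
$\hat w=-1$. Equations (\ref{two}) and (\ref{aa}) are string predictions for
the strongly coupled gauge theory. We have not derived them in field theory.

These shifts decide the fate of the enhanced supersymmetry. The sixteen
dynamical supercharges of the pp wave form two copies of $psu(2|2)$. The
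first acts on $V_p$ and contains $Q$ and $Q^\dagger$. The second exchanges
$i$ with $\dot\alpha$. They lie in different $SO(4)$ representations, so we
may examine them separately.

Suppose that $W\ne0$. A hermitian supercharge of the second copy annihilates
none of the 256 states, since these lie strictly above the BPS bound. It
therefore maps a displaced state to a nonzero undisplaced one, and cannot
commute with $\delta\Delta$. In the first copy, suppose that some combination
of the four additional supercharges commuted with $\delta\Delta$. Then all
four would, by $SO(4)\times U(1)$ invariance and conjugation. So would their
anticommutators with $Q$, which include the generator that turns $\ket{-}$
into $\ket{+}$. This is impossible, because the first and last entries of
(\ref{two}) differ. Hence only the four ${\cal N}=1$ supercharges commute
with $\delta\Delta$.

\section{Non-integrability and conserved charges}

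The string on $AdS_5\times S^5$, and so on its quotients, is classically
integrable \cite{BPR}. In this section we prove a converse. Any other compact
$M^5$ has an orbit on which $W\neq0$, and around every such orbit the
following statements hold.
\begin{itemize}
\item[(i)] The classical Yang-Baxter equation fails. There are nonzero tree
amplitudes for $3\to3$ scattering with a change of the set of momenta, and
for $2\to4$ production.
\item[(ii)] The regular conserved charges of the Hamiltonian (\ref{H}),
defined below, form a space of dimension at most 8.
\item[(iii)] Every conserved charge of (\ref{H}) with a local density, smooth
near the point-like string on the orbit, is a combination of $H$, the world
sheet momentum ${\cal P}$ and the Noether charge of a local Killing vector of
$M^5$. This holds to all orders in the fluctuations.
\end{itemize}
The proof uses only section 2. Motion on ${\mathbb R}\times M^5$ is a
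consistent truncation, so the amplitudes in (i) are also those of the
superstring.

By (\ref{w}) and (\ref{Taa}), $T_{aa}$ is a multiple of the identity plus
$\sum_Ar_A^{12}\,\sigma^A\otimes\sigma^A$, where
\be\label{r}
r_A^{12}=\tfrac12B_{12}\left[1+4(1-t_1t_2)w_A\right],\qquad
B_{12}=\frac{p_1p_2}{\omega_2p_1-\omega_1p_2}\ ,\qquad t=\frac{\omega-1}{p}\ .
\ee
The Yang-Baxter combination for three $a$ quanta is
\begin{align}
Y&=[T_{12},T_{13}]+[T_{12},T_{23}]+[T_{13},T_{23}]
=2i\sum\epsilon_{ABC}\,Y_{ABC}\;\sigma^A\otimes\sigma^B\otimes\sigma^C\ ,
\nonumber\\
Y_{ABC}&=r_B^{12}r_C^{13}-r_A^{12}r_C^{23}+r_A^{13}r_B^{23}\ .
\end{align}
It vanishes for $W=0$, because $1/B_{12}=\omega_2/p_2-\omega_1/p_1$. In
general its pole at $p_2=p_1$ is given by
\be\label{res}
\lim_{p_2\to p_1}\frac{Y_{ABC}}{B_{12}}
=(1-t_1^2)\,B_{13}\,(w_B-w_A)\left[1+4(1-t_1t_3)w_C\right].
\ee
No value of $w_C$ makes the bracket vanish for all momenta. So $Y\equiv0$
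requires the three $w_A$ to be equal, which by (\ref{w}) means $W=0$. For
$W\neq0$, analyticity gives $Y\neq0$ at generic momenta.\footnote{For the
values (\ref{wT}), $Y$ vanishes if $t_rt_s$ is neglected. The failure for
$T^{1,1}$ is thus invisible in the Landau-Lifshitz limit of \cite{BK}.}

A violation of the Yang-Baxter equation leads to three-body diffraction, as
discussed for quantum gases in \cite{Lamacraft}. In our setting this is seen
as follows. Take three $a$ quanta with distinct momenta, and let
$v_{rs}=v_r-v_s$. The outgoing momenta allowed by the conservation laws form
a curve through the incoming ones,
\be\label{curve}
(p_1',p_2',p_3')=(p_1,p_2,p_3)+\xi\,(v_{23},v_{31},v_{12})+O(\xi^2)\ .
\ee
There are no cubic vertices, so the amplitude consists of the sextic vertex
and of terms of second order in the quartic vertex. As $\xi\to0$, the only
unbounded terms are the six in which two different pairs collide in
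succession, nearly on shell.

If the pair (12) collides before (13), the intermediate momenta are
$p_1+p_2-p_2'$, $p_2'$ and $p_3$. The energy denominator is
$-\xi v_{12}v_{13}$ to leading order. In the same way, (12) before (23) gives
$-\xi v_{12}v_{23}$, and (13) before (23) gives $-\xi v_{13}v_{23}$.
Reversing the order of the collisions reverses each sign. By (\ref{Born})
the velocities cancel, and the three-body amplitude is
\be\label{six}
V_{3\to3}=\frac{Y}{g^2\,\xi}+O(1)\ .
\ee
It is nonzero for small $\xi\neq0$, whatever the higher terms of $K$ may be.

To obtain production, solve (\ref{shell}) by
$k=(1,0)\pm\frac12(y+y^{-1},y-y^{-1})$, with the upper sign for a $z$ leg and
the lower sign for a $\bz$ leg. The amputated amplitude with three legs of
each kind is a rational function on the variety
\be
\sum_{r=1}^6y_r=\sum_{r=1}^6y_r^{-1}=0\ .
\ee
Put $u=\sum_{r\le4}y_r$ and $\tilde u=\sum_{r\le4}y_r^{-1}$. Then $y_5$ and
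$y_6$ are the roots of $y^2+uy+u/\tilde u$. The discriminant has a simple
zero along $u=0$, so it is not a square, and the variety is irreducible. By
(\ref{six}) the amplitude is not identically zero on it. Hence it cannot
vanish on any real region of full dimension. The physical region of
$aa\to aaab$ is such a region. This completes the proof of (i).

We turn to the conserved charges, and treat $a$ and $b$ as classical
variables on the infinite line. By a regular charge we mean a real formal
series $I=I_1+I_2+\dots$, where $I_n$ has degree $n$ in the oscillators and
its kernel is a smooth function times the delta function of total momentum.
Integrals of smooth local densities are of this type once their vacuum value
is subtracted. An example on $S^5$ is the higher charge built from
$\partial_+^2X\cdot\partial_+^2X$ \cite{Pohlmeyer}. Non-local charges with
smooth kernels are also allowed. We make no claim about charges that are
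singular at the vacuum or have singular kernels.

In the Poisson bracket of two such series the contracted momentum is fixed
by the external ones. So $\{H,I\}=0$ is a set of pointwise identities between
kernels. The operator $D=\{H_2,\cdot\,\}$ multiplies a kernel by its energy
mismatch, up to a constant. For $n\ge3$ this mismatch is a non-constant
analytic function of the momenta. Hence $DI_n=0$ implies $I_n=0$, and by
induction a conserved charge with $I_1=I_2=0$ vanishes.

Since $H_3=0$, the first two equations are $DI_1=DI_2=0$. They say that $I_1$
contains only the zero modes of $a$ and $a^\dagger$, which leaves four real
parameters, and that
\be\label{I2}
I_2=\int\frac{dp}{2\pi}\left(a^\dagger f(p)\,a+b^\dagger\tilde f(p)\,b\right),
\ee
with smooth hermitian $2\times2$ matrices $f$ and $\tilde f$.

Assume for now that $I_1=0$. Then $I_3=0$. With $D'=\{I_2,\cdot\,\}$, which
commutes with $D$, the equations of degree 4 and 6 are
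\be
DI_4=D'H_4\ ,\qquad DI_6+\{H_4,I_4\}=D'H_6\ .
\ee
Away from four-point resonances we may write $H_4=D\chi$, and then
$I_4=D'\chi$. Both $D$ and $D'$ are derivations of the bracket, so the second
equation becomes
\be
D\left(I_6+\tfrac12\{\chi,I_4\}\right)
=D'\left(H_6+\tfrac12\{\chi,H_4\}\right).
\ee
On shell the left side vanishes, and the kernel in parentheses on the right
is the six-point tree amplitude. Thus $D'$ annihilates the on-shell
four-point and six-point amplitudes.

We apply this first to $T_{aa}$, which must commute with
$f(p_1)\otimes1+1\otimes f(p_2)$. Write $f=f_0+\sum_Cf_C\sigma^C$. For every
permutation $ABC$ of $123$ we obtain
\be
r_A^{12}f_C(p_1)=r_B^{12}f_C(p_2)\ .
\ee
Add the equation with $A$ and $B$ exchanged. Since $r_A+r_B$ is generically
nonzero, $f_C$ is constant, and then $(w_A-w_B)f_C=0$. For $W\ne0$ at most
one $f_C$ survives. So $f(0)$ has at most two real parameters.

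Assume further that $f(0)=0$, so that $f=f_0$ is a scalar. By (\ref{six}),
for generic momenta $\sum_rf(p_r')=\sum_rf(p_r)$ along the curve
(\ref{curve}). At first order in $\xi$ this reads
\be
f'(p_1)v_{23}+f'(p_2)v_{31}+f'(p_3)v_{12}=0\ .
\ee
Holding $p_2$ and $p_3$ fixed, we see that $f'$ is an affine function of $v$.
Hence $f$ is a combination of $\omega-1$ and $p$. After subtracting the same
combination of $H$ and ${\cal P}$ from $I$, we have $f=0$.

The reflection amplitude (\ref{refl}) now gives
$\tilde f(p_1)\otimes1=1\otimes\tilde f(p_2)$. So $\tilde f$ is a constant
scalar, and $I_2$ is a multiple of the number of $b$ quanta. The process
$aa\to aaab$ changes this number, so $\tilde f=0$ and $I$ vanishes.

We have shown that a conserved regular charge with $I_1=0$ and $f(0)=0$ is a
combination of $H$ and ${\cal P}$. The dimension of the space of all such
charges, without these two conditions, is therefore at most $4+2+2=8$. This
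is (ii). The bound is attained for $T^{1,1}$ by $H$, ${\cal P}$ and the six
generators of $SU(2)\times SU(2)$.

Finally, let $I$ be the integral of a conserved local density. Let
$\varphi(x)$ be the value of this density on the constant configuration $x$
with $\pi=0$. In Bochner coordinates such a configuration is a zero mode of
$a$, up to terms of third order in $z$. Since (\ref{I2}) has no
$a^\dagger a^\dagger$ term, $\partial_i\partial_j\varphi=0$ at the origin.
The same argument applies around every nearby orbit, and so
\be
\nabla_i\nabla_j\varphi=0\ .
\ee
This is the equation for a Killing potential of the K\"ahler metric. Its
Hamiltonian vector field $\zeta$ lifts to a Killing vector of (\ref{metric})
whose component along $\eta$ is $\varphi$. The Noether density of that vector
is $\varphi+\zeta^m\pi_m$. After subtracting it we have $\varphi=0$, and hence
$I_1=0$ and $f(0)=0$. What remains is a combination of $H$ and ${\cal P}$,
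which proves (iii).

Thus, although all Sasaki-Einstein compactifications share the solvable pp
wave limit of $AdS_5\times S^5$, only the quotients of the sphere retain
factorized scattering at the next order.

\end{document}
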